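# The Highway Problem for Generalised Langton's Ants Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalised Langton's ant walks on the square grid and turns left or right according to a cyclic word, in which every cell keeps its own pointer. Every non-trivial ant is known to be Turing universal on a suitable infinite periodic background. Those constructions say nothing about finite configurations, which are the setting of the highway conjecture. We construct an ant that is Turing universal from finite configurations. It builds a highway if the simulated machine halts, and otherwise it fills the plane in a spiral. It is therefore undecidable, for one fixed ant, whether a given finite configuration leads to a highway.

The method comes from the universality proof for oritatami folding. The program is a single cyclic word, the data are offsets in this word, and each new row of the path takes its offsets from the previous row. We reduce the motion of the ant to a recurrence on rows of integers, and then program that recurrence. No step of the proof relies on a computer.

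## 1 Introduction

Langton's ant [8] has been observed to end up, from every finite configuration tried, in a periodic drifting motion called a *highway*. Whether this always happens is a long-standing question. Generalised ants [5, 6] have more colours and show a wider range of behaviours.

**In a generalised ant,** the rule is a word over $\{L,R\}$ and the colour of a cell is a position in this word. The ant turns as the letter at that position prescribes, advances the position by one, and steps forward.

**Previous work** shows that trajectories are unbounded [1, 3] and bounds the time needed to leave a finite region [2]. Gajardo, Lutfalla and Rao [3] found ants with infinitely many highways. Lutfalla [9] found ants that have both highways and other regular behaviours from finite configurations. On the computational side, Gajardo, Moreira and Goles [4] simulated Turing machines with Langton's ant. Maldonado, Gajardo, Hellouin de Menibus and Moreira [10] did so with every non-trivial ant, on a periodic background with a finite perturbation. Both simulations need infinitely many prepared cells. To our knowledge, no undecidability result was known for any ant started on a finite configuration.

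**Main result.** We give an ant for which it is undecidable whether a finite configuration leads to a highway. The reduction is

$$\text{Turing machine}\xrightarrow{\text{Prop. 3}}\text{one-way automaton}\xrightarrow{\text{Lemma 4}}\text{row recurrence}\xrightarrow{\text{Lemma 5}}\text{ant}.$$

The rule word is long. We prove nothing about the two-colour ant, or about ants started on the completely blank grid.

**Origin of the method.** Geary, Meunier, Schabanel and Seki [7] proved that oritatami folding is Turing universal. Their molecule repeats one word forever and folds row by row into empty space. Its state is essentially its offset in the word, different functions occupy different parts of the word, and the previous row determines which function is applied. We carry this plan over to ants.

The new difficulty is that every fresh cell starts at the first letter and must read through all the functions that precede the one it needs. We handle this by writing functions as pairs of $R$'s, which send the ant on an errand and bring it back. Such pairs already play a role in the even-run rules of [6]. Our spins are the elementary cycles of [3], and our highway adapts the highways of the ants $L^{2k}R$ described there.

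**Checking the design.** As in [7], we separate the logic from the local moves. Section 4 checks the logic with one table of integers. Section 5 shows that the ant follows it.

## 2 Definitions and main result

### 2.1 Generalised ants

Let $w=w_0\cdots w_{N-1}\in\{L,R\}^N$. A *configuration* gives each cell of $\mathbb Z^2$ a colour in $\{0,\dots,N-1\}$ and gives the ant a cell and a heading. In one step, on a cell of colour $k$, the ant turns left if $w_k=L$ and right otherwise. It then changes the colour to $k+1 \bmod N$ and moves one cell forward.

A configuration is *finite* if all but finitely many cells have colour $0$. The ant *enters a highway* if, from some time on, the colours it reads are periodic and its trajectory is periodic up to a non-zero translation.

### 2.2 Main result

**Theorem 1 (Main result).** *For every deterministic one-tape Turing machine $\mathcal M$, one can compute a rule word $w$ with the following property. A polynomial-time map sends each input $x$ to a finite configuration, from which:*

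- *if $\mathcal M$ does not halt on $x$, the ant visits all but finitely many cells;*
- *if $\mathcal M$ halts on $x$ after $t$ steps, the ant enters a highway within $O_{\mathcal M}((t+|x|)^2)$ steps.*

A highway stays in a band, so the two behaviours exclude each other. Taking $\mathcal M$ universal gives the following.

**Corollary 2.** *There is a fixed rule word for which it is undecidable whether a given finite configuration leads to a highway. For this word, no computable function of the configuration bounds the time at which the highway starts, when there is one.*

### 2.3 Basic design tool: spins and calls

**The grid $\mathbb G$.** Join the centres of adjacent cells by unit segments. The ant travels along such a segment, with a unit square on its left. A left turn keeps this square. A right turn replaces it with the diagonally opposite square at the cell just read.

The squares that can occur are the vertices of a square grid $\mathbb G$, tilted by $45^\circ$, whose *edges* are the cells. From now on, coordinates and compass directions refer to $\mathbb G$, and the dynamics reads as follows.

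> The ant stands at a vertex and *ticks* its edges in the cyclic order E, N, W, S. A tick reads the letter at the colour of the edge and increments the colour. On $L$ the ant stays. On $R$ it crosses the edge, and continues at the other end with the next edge in the cyclic order.

A *spin* is four consecutive ticks at one vertex.

**The shape of the rule.** We will choose integers $P$ and $f$ and a finite set of *calls* $(\theta,\beta)$. The *thresholds* $\theta<P$ are distinct and the *budgets* $\beta$ are positive. Put

$$F(\sigma)=\sum_{\theta<\sigma}\beta,\qquad B=F(P).$$

The word $w$ has length $5P$. Its letters are $L$, except at these positions:

- $\theta+F(\theta)$ and $\theta+F(\theta)+\beta$, for every call;
- $P+B$, called the *gate*;
- $2P+1-f$ and $2P+2$, called the *echo letters*.

An edge is *spent* once its colour exceeds $P+B$. No colour will ever wrap around.

**Calls.** Suppose the ant, at $u$, reads the first letter of a call on the edge $uv$. It crosses to $v$, makes $\beta$ spins there, reads the second letter with its last tick, and resumes at $u$ where it left off. We say that $u$ *calls* $v$. The spins at $v$ may open further calls. These nest properly as long as they take place in a tree.

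The *age* of an edge is the number of its ticks, not counting those made by a callee on the edge through which it was called. Outside a call, an unspent edge of age $\sigma$ has colour $\sigma+F(\sigma)$. So the gate is read by the tick that finds the edge at age $P$. We use the following principle throughout:

> If $u$ raises the age of $uv$ from $\sigma$ to $\sigma'\le P$, then $v$ receives $F(\sigma')-F(\sigma)$ spins, which age its three other edges.

**Tables.** A *table* with arguments $\sigma_1<\dots<\sigma_k$ and values $0\le\varphi_1\le\dots\le\varphi_k$ is the set of calls $(\sigma_j-1,\varphi_j-\varphi_{j-1})$. Here $\varphi_0=0$, and zero budgets are omitted. The table contributes $0$ to $F$ below $\sigma_1$, contributes $\varphi_j$ at $\sigma_j$, and contributes $\varphi_k$ from $\sigma_k$ on.

### 2.4 One-way automata and Turing universality

Let $\Sigma=\{0,\dots,m-1\}$, with *blank* $\square=m-1$. A *one-way automaton* is a map $g:\Sigma^2\to\Sigma$ with $g(\square,\square)=\square$. On a word $\pi$ of length $\ell$, it evolves by

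$$s_k(t+1)=g\big(s_{k-1}(t),s_k(t)\big)\qquad(k\ge1).$$

Here $s_0(t)=\square$ for all $t$, and the initial row $s_1(0)s_2(0)\cdots$ is $\pi$ followed by blanks. The next statement is standard (compare [11]). Appendix A gives a proof.

**Proposition 3.** *For every $\mathcal M$ there are a one-way automaton and an encoding $x\mapsto\pi$, with $\ell=|x|+2$, such that the symbol $0$ appears if and only if $\mathcal M$ halts on $x$. It never appears in cell $1$ or before time $\ell$. If $\mathcal M$ halts after $t$ steps, $0$ appears at a time and in a cell that are both $O(t+\ell)$.*

We fix this automaton from now on.

## 3 The row simulation

The ant spirals clockwise and adds one layer of vertices per turn. Each vertex stores an integer, namely the number of spins it has made.

**The five sides.** Partition $\mathbb G$ into five *sides*. Each has local coordinates $(i,j)$ with $i,j\ge1$, called *column* and *height*, and its own rotated compass. *Layer* $n$ is the set where $i+j-1=n$.

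| Side | Position of $(i,j)$ | Layer at the start of turn $n$ |
|---|---|---|
| seam ($j\le4$) | $(i,\ j-4)$ | $n+2$ |
| SE | $(j,\ -3-i)$ | $n+2$ |
| SW | $(1-i,\ -2-j)$ | $n+3$ |
| NW | $(1-j,\ i-3)$ | $n+3$ |
| NE | $(i,\ j)$ | $n$ |

A turn visits the sides in this order. On one side, let $y_1,\dots,y_k$ be the current layer and $z_1,\dots,z_{k+1}$ the next one, both listed from left to right. Write $c_i=y_iz_i$ and $d_i=y_iz_{i+1}$.

```
 z1
 |                 c_i is vertical
 y1 — z2           d_i is horizontal
      |
      y2 — z3
           |   tip edge
```

The *tip edge* is the S edge of $z_{k+1}$. By the coordinates above, it leads to $z_1$ of the next side. Apart from calls and echoes, the ant follows $z_1,y_1,z_2,\dots,y_k,z_{k+1}$, leaving each vertex by a gate. Its stay at $z_i$ is the *first run* of that vertex. Its stay at $y_i$ is the *second run*.

On the seam, the current layer consists of the three vertices of heights $3,2,1$, and $z_1$ has height $4$. This vertex is entered from the north and never has a second run. The seam is there for parity: a large circle cuts an even number of edges, yet the ant must cross it an odd number of times.

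**Rows.** A *row* $x_1,\dots,x_k$ lists the numbers of whole spins that the vertices of a layer have made by the end of their first runs. Put $a_0=b_{k+1}=0$ and $a_i=F(x_i)$. From right to left, define

$$q_i=x_i+b_{i+1},\qquad D_i=F(q_i)-a_i,\qquad p_i=x_i+D_i+a_{i-1},\qquad b_i=F(p_i).\tag{1}$$

Thus $y_i$ gives $a_i$ spins to $z_{i+1}$, gets $D_i$ spins back from it, and gives $b_i$ spins to $z_i$. The *successor* row is

$$x_i'=P-x_i-D_i+b_i\quad(i\le k),\qquad x'_{k+1}=P-b^*,\tag{2}$$

where $b^*$ is the number $b_1$ of the next side. On the seam, $x_1'$ is discarded.

A side is *ready* with a row if the following hold.

- **(R1)** The W and S edges of every $y_i$ are spent. As the only exception, the W edge of $y_{k-1}$ may be *pending*: it is in the middle of a call, opened by a vertex whose three other edges are spent.
- **(R2)** The edge $c_i$ has age $p_i$, and $d_i$ has age $q_i$.
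- **(R3)** The vertex $z_i$ has made $a_{i-1}+b_i$ spins, and no vertex of a later layer has made any.

A *turn starts* when the ant arrives at $y_1$ of the seam. At that moment all five sides should be ready, except that $z_1$ of the seam has already made its run and its N and S edges are spent.

**The rule word.** The unit of large distances is $U=100m^4$. We write $\approx$ for equality up to $U/5$. Define

$$C_0=m^3-1,\qquad C_1=(m^3+1)(m-1),\qquad C_2=m^4-m,\qquad \nu=C_0+C_1-m+1,$$

$$h=4U+\nu,\qquad V=h+C_1+C_2+16U,\qquad f=V-\nu+C_0,\qquad K=200U,$$

$$Z=f+K,\qquad \omega=Z+h,\qquad X_{\rm lo}=-10U,\qquad X_{\rm hi}=10U+h+m-1,$$

$$O=8(Z+V)+\omega-X_{\rm lo}+h,\qquad P=2O.$$

Then $h\approx4U$, $V\approx20U$, $f\approx20U$ and $X_{\rm hi}\approx14U$. Here are the calls, by increasing threshold. The letters $r,s$ range over $\Sigma$.

*Lower group, with positions relative to $O$.*

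| Name | Position | Budget or values |
|---|---|---|
| table $T_0$ | $X_{\rm lo}+\xi$, where $\xi=m^2s+mr$ | $\xi+m-1-g(r,s)$ |
| (end of $T_0$) | $X_{\rm lo}+m^3$ | $C_0$ |
| call | $-2U$ | $V-\nu$ |

*Upper group, with positions relative to $O+Z$.*

| Name | Position | Budget or values |
|---|---|---|
| *relay* call | $X_{\rm lo}+h+C_1+m^3+m^2-1\approx-6U$ | $K$ |
| call | $-3U$ | $\nu$ |
| call | $U$ | $4U$ |
| table $T_1$ | $X_{\rm lo}+f-m+1+s\approx10U$ | $(m^3+1)s$ |
| table $T_2$ | $X_{\rm hi}+V-f+m^3s+a\approx14U$, where $0\le a<m^3$ | $(m^3+m^2)s+m\lfloor a/m^2\rfloor$ |
| call | $15U$ | $16U$ |

The three tables are non-decreasing, with totals $C_0$, $C_1$ and $C_2$. The lower group has total budget $f$, and the upper group has total budget $K+V$. Hence $B=Z+V$. All thresholds lie strictly between $8B$ and $O+B$.

The tables have distinct roles. $T_0$ applies $g$, $T_1$ magnifies the result, and $T_2$ combines it with the symbol of the left neighbour. The relay passes a signal leftwards along the row, and the symbol $0$ cuts that signal.

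**The standard rows.** For $\rho\in\{\omega,B\}$, put

$$\lambda_j=jB+\rho,\qquad \eta_j=P-(j-1)B-\rho.$$

We use $\rho=B$ on the NE side and $\rho=\omega$ on the other four. On every side, a vertex of height $2j-1\le15$ has value $\eta_j$, and a vertex of height $2j\le14$ has value $\lambda_j$. These vertices form the *tail*.

All other vertices form the *core* and have value $O+X$, with $X$ given below. We only use layers of index at least $19$.

| Vertex | Sides | Location | $X$ |
|---|---|---|---|
| wall | SE, SW, NW, NE | column $1$ | $2U$ at even heights, $2U+C_0$ at odd heights |
| adapter | SE, SW, NW | column $2$ | $-4U$ at even heights, $4U+f$ at odd heights |
| entry | SE, SW, NW | height $16$ | $X_{\rm lo}-h$ |
| high | SE, SW, NW | $(k+2,\ 17+2t)$ | $X_{\rm hi}+m^3s_k(t)$ |
| low | SE, SW, NW | $(k+2,\ 18+2t)$ | $X_{\rm lo}+m^2s_k(t)+m\,s_{k-1}(t)$ |
| plain | NE | columns $\ge2$ | $X_{\rm pl}$ at even heights, $f-X_{\rm pl}$ at odd heights |

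Here $X_{\rm pl}=X_{\rm lo}+V-2h\approx2U$. The SW side carries the evolution of $\pi$, while SE and NW carry the all-blank evolution. In the core we have $|X|\le25U$. By the choice of $O$, the value at height $16$ equals $\lambda_8$ on all four of these sides.

A row is *dead* if it contains a high vertex with symbol $0$, and *live* otherwise. Only SW rows can be dead, and we never go beyond the first dead one.

**The seed.** Put $n_0=\ell+17$, so that SW starts at layer $\ell+20$. The seed is the configuration at the start of turn $n_0$, with the standard rows and no pending edge. The edges required to be spent get colour $3P$. The edges described by (R2) and (R3) get the colours corresponding to their ages. All other edges get colour $0$.

The seed is finite. Its SW row is live, because a symbol $0$ cannot occur before layer $2\ell+20$.

**Lemma 4 (Row lemma).** *A live standard row has $b_1=\omega$, except on the seam, where $b_1=B$. If $b^*=\rho$, its successor is the next standard row. The first dead row has $D_1=0$, $b_1=f$ and $b_2\le f$.*

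**Lemma 5 (Key lemma).** *Suppose that the ant, started from the seed, is at the start of a turn with the standard rows.*

- **(Compute)** *If the SW row is live, the ant reaches the start of the next turn with the next standard rows. On the way, each vertex of the new layers ticks its four edges.*
- **(Halt)** *If the SW row is dead, the ant enters a highway at the corner between SE and SW.*

Section 4 proves Lemma 4, and Section 5 proves Lemma 5. Appendix B deduces Theorem 1.

## 4 Programming the recurrence

### 4.1 The tail

Every $\eta_j$ lies above all thresholds. Indeed, the smallest one is $\eta_8=P+B-\lambda_8$, and $\eta_8-O-Z\approx34U$ or $18U$. So such an entry has $a=b=B$ and $D=0$. Its successor is $P+B-\eta_j=\lambda_j$.

An entry $\lambda_j$ with $j\le7$ lies below all thresholds and between two entries $\eta$. So it has $a=0$, $q=\lambda_{j+1}$ and $p=\lambda_{j+1}+D$. There are two cases.

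- If $\lambda_{j+1}$ is below all thresholds, then $D=b=0$.
- Otherwise we are on the NE side with $j=7$. Then $q\approx O+2U$ and $p\approx O+22U$, so $D=b=f$.

In both cases the successor is $P-\lambda_j=\eta_{j+1}$. The new last entry is $P-\rho=\eta_1$. On the seam the first entry is $\eta_2$, so $b_1=B$.

### 4.2 The core of a live row

For an age $\sigma$ above the relay, write $\hat\sigma=\sigma-O-Z$ and $\hat F(\hat\sigma)=F(\sigma)-Z$. Write also $\hat b=b-Z$. Then (1) and (2) become

$$\hat q_i=X_i+\hat b_{i+1},\qquad \hat p_i=X_i+\hat F(\hat q_i)-a_i+a_{i-1},\qquad X_i'=-X_i+a_i+\hat b_i-\hat F(\hat q_i).$$

We claim that these quantities are as follows. In the line "low", $\xi=m^2s+mr$ and $\gamma=g(r,s)$. In the line "high", $s$ is the vertex's own symbol and $r=\lfloor a_{i-1}/m^2\rfloor$.

| Vertex | $a_i$ | $\hat q_i$ | $\hat F(\hat q_i)$ | $\hat p_i$ | $\hat b_i$ | $X_i'$ |
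|---|---|---|---|---|---|---|
| wall | $f$ | $\approx22U$ | $V$ | $\approx2U$ | $h$ | $4U+C_0-X_i$ |
| adapter, even | $C_0$ | $\approx0$ | $\nu$ | $\approx16U$ | $V$ | $4U+f$ |
| adapter, odd | $f$ | $\approx28U$ | $V$ | $\approx44U$ | $V$ | $-4U$ |
| low | $\xi+m-1-\gamma$ | $\approx-6U$ | $0$ | $X_{\rm lo}+f-m+1+\gamma$ | $h+(m^3+1)\gamma$ | $X_{\rm hi}+m^3\gamma$ |
| high | $f$ | $\approx18U$ | $V$ | $X_{\rm hi}+V-f+m^3s+a_{i-1}$ | $h+C_1+(m^3+m^2)s+mr$ | $X_{\rm lo}+m^2s+mr$ |
| entry | $0$ | $\approx6U$ | $h$ | $X_{\rm lo}+f$ | $h+C_1$ | $X_{\rm hi}+m^3\square$ |
| plain | $f$ | $>21U$ | $V$ | $>21U$ | $V$ | $f-X_i$ |

The column $a_i$ is read directly from the lower group. The other columns follow by substitution, from right to left along the row, starting from $\hat b=V$ at $\eta_8$. The neighbours supply these inputs.

- The wall, the entry and the plain vertices have $\hat b_{i+1}=V$. The others have $\hat b_{i+1}\approx4U$.
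- The wall has $a_{i-1}=0$.
- A high vertex has on its left a low vertex or an even adapter. So $r$ is that low vertex's own symbol, or $\lfloor C_0/m^2\rfloor=\square$.
- Every other core vertex has $a_{i-1}=f$.

The last entry of the line "high" uses $f-V=C_0-\nu$ and the definition of $\nu$.

One comparison is close, namely that of a low vertex with the relay. If its right neighbour has parameters $s',r'$, then

$$\hat q_i=X_{\rm lo}+h+C_1+\xi+(m^3+m^2)s'+mr'.$$

Since $0\le\xi+mr'\le m^3+m^2-2m$, this exceeds the relay threshold if and only if $s'\ge1$. In a live row it therefore does.

The last column of the table gives the next standard row. The entry produces a blank, which is correct because every input cell reached height $17$ no later than the seed. The wall has $b_1=Z+h=\omega$.

### 4.3 The first dead row

Consider the rightmost high vertex with symbol $0$. The table remains valid for it and for the core vertices to its right. It does not represent cell $1$, so its left neighbour is low. By the comparison above, that neighbour does not pass the relay, and so $F(q_i)\le f$.

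Whenever a core vertex has $F(q_i)\le f$, it also has $p_i\le O+25U+2f$. This is below the relay, so $b_i\le f$. The next vertex to the left then has $q_{i-1}\le O+25U+f$, and the argument repeats.

Hence $b_2\le f$. The wall has $a_1=f$, so $D_1=0$ and $b_1=F(x_1)=f$. This proves Lemma 4. ∎

## 5 Correctness of the local moves

Sections 5.1 and 5.2 together form one induction on time. The first describes the ant while ignoring echo letters. The second shows that they can be ignored.

### 5.1 Passing along one side

Let the side be ready, and let $t_1,t_2,\dots$ be the layer after the $z_i$. Write $c_i'=z_it_i$ and $d_i'=z_it_{i+1}$. Call $c_1,d_1,c_2,\dots$ the *old front* and $c_1',d_1',c_2',\dots$ the *new front*.

**Calls take place in a tree.** Before its first run, a vertex makes at most $2B$ spins, since it can be called through at most two edges. An edge between two such vertices has age at most $4B$ and opens no call. Neither does an edge between two seam vertices of height $4$, since each of them makes only $\lambda_2<3B$ whole spins.

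So calls are confined to the unspent part of the old front and to the part of the new front already built. These are two paths, which meet at most at the running vertex. While $z_{k+1}$ runs, the old front is replaced by the tip edge followed by the old front of the next side. Thus calls nest properly, up to the one interruption described below.

**The old front.** The ant enters this path only from its left end. So $c_i$ is now aged only by $z_i$, and $d_i$ only by $y_i$. Before their respective runs, $z_i$ adds at most $B$ to the age of $c_i$, and $y_i$ adds at most $B-b_i$ to the age of $d_i$. We have

$$q_i+B-b_i\le P\quad(i\le k),\qquad p_i+B\le P\quad(i<k).$$

For $\eta_1$ and $\eta_2$, use $b_i=B$ and $a_{i-1}=0$. For the other $\eta_j$, use $\eta_j\le P-2B$. All remaining entries are at most $O+25U$, and $O>8B$. So no gate on the old front is read ahead of its turn, except possibly that of $c_k$.

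During its first run, $z_i$ ticks $c_i$ before $c_i'$ and $d_i'$ in every spin. It reads the gate of $c_i$ once it has aged that edge $P-x_i-D_i$ times in total. It has also made $b_i$ spins as a callee through $c_i$. So it leaves after exactly $x_i'$ whole spins, as in (2). We check below that its two other edges do not reach their gates earlier.

The ant then makes the second run of $y_i$. The only unspent edge of $y_i$ is $d_i$, so the ant moves on to $z_{i+1}$.

**The interruption.** The edge $c_k$ has age $\eta_1=P-\rho$. The vertex $z_k$ is first called through $d_{k-1}$ during the second run of $y_{k-1}$, since until then this edge has age at most $\lambda_1+2B\le4B$. After $\rho$ further spins, $z_k$ reads the gate of $c_k$. Its value is then $B+\rho=\lambda_1$, again as in (2).

If $\rho=B$, all calls on $d_{k-1}$ have finished by then, and nothing unusual happens. If $\rho<B$, the ant leaves in the middle of a call, and $d_{k-1}$ is the pending edge allowed by (R1). Call $y_{k-1}$ *paused*.

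A pending edge has an even number of $R$'s left, up to and including its gate. Its outer end, of value $\lambda_1$, next spins in the following turn. It then makes $B$ spins as a callee, during the first run of its north neighbour. Each time it reads an $R$ on the pending edge, the ant goes back to the paused vertex, spins there until the next $R$ on that edge, and returns. The other edges of the paused vertex are spent, so these *resumptions* affect no other age. The remaining budgets total at most $B$, so the edge is spent by the end of these $B$ spins.

**The corner.** When $z_{k+1}$ is entered, it has made $B$ spins. Its N and E edges have age $B$, because its left neighbour has value $\lambda_1$ and makes no call. Its tip edge has age $B+b^*$. So it leaves by the tip edge, with value $P-b^*$.

**The new front.** Before the first run of $z_i$, the edges $c_i'$ and $d_i'$ have age at most $3B$ and open no call. After that run, the ant reaches this part of the front only from the right. Let primes denote the quantities (1) for the successor row.

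- The first run of $z_i$ raises the age of $d_i'$ to $x_i'$ and gives $a_i'$ spins to $t_{i+1}$. Afterwards $d_i'$ is aged only by $t_{i+1}$, through the spins that it receives via $c'_{i+1}$.
- The edge $c_i'$ is aged $a'_{i-1}$ times by $t_i$, before any call opens on it. All its other ageing comes from $z_i$, through its first $x_i'$ spins and the spins that it later receives via $d_i'$.

These are exactly the relations (1). So the final ages are $q_i'$ and $p_i'$, and (R2) and (R3) hold for the new layer.

At all intermediate times, both ages are at most $x_i'+2B$. This is at most $P$ unless $x'_i$ is $\eta_1$ or $\eta_2$. Those two entries receive no further spins and have $a'_{i-1}=0$, so their edges have age at most $\eta_1<P$. Hence no gate on the new front is read.

By Lemma 4, every side has $b^*=\rho$ when all rows are live. Going through the five sides in order proves (Compute), once echoes are dealt with.

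### 5.2 Echoes are harmless

Call a vertex *finished* if its four edges are spent. Call it *busy* during its second run or a resumption, and *waiting* otherwise. At most one vertex is busy at a time, since resumptions occur only during first runs.

The edges given colour $3P$ in the seed have no $R$ left, so we disregard them. For the other seed edges, we count the ticks that the standard rows attribute to their ends.

**Lemma 6.** *No echo letter is read on an edge with a waiting end. When the busy vertex reads one, the ant travels among finished vertices and then returns to it. Such an excursion changes no unspent edge.*

*Proof.* We maintain three bounds on the number of times that a vertex ticks any one edge. The four counts of a vertex that is not yet finished differ by less than $10$. Indeed, completed calls consist of whole spins, and the cyclic order is otherwise broken only between runs and by at most four returns from echoes.

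*(a) A waiting vertex has made at most $P-\omega+10$ ticks per edge.* A vertex of value $\eta_j\le P-\omega$ receives no spins before its second run. Any other waiting vertex, paused or not, has made at most $O+3B$ spins.

*(b) When it becomes finished, a vertex has made at most $P+42U$ ticks per edge.* The vertex $y_i$ ticks $d_i$ exactly $P+1-b_{i+1}+D_i$ times. Since $B-K<41U$, it suffices to show $D_i\le b_{i+1}+B-K$.

This is clear unless $D_i$ includes the relay budget. In that case $x_i\le O+25U$ and $q_i$ is above the relay, so $b_{i+1}>Z-32U>B-K$. Then $b_{i+1}$ includes the relay budget too, and $D_i\le B\le b_{i+1}+B-K$.

*(c) After that, it makes fewer than $82U$ more ticks per edge.* When the vertex becomes finished, an even number of echo letters have been read on its edges. Every later arrival or departure reads one more. So whenever the ant is there, one of the four edges lies between its two echo letters.

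An edge stays in that state for $f+1$ ticks, and there are at most four visits. This allows at most $4(f+1)+4<82U$ ticks per edge.

An edge with a waiting end therefore has colour at most $2P-\omega+124U+10$. This is less than $2P+1-f$, because $\omega>f+200U$. That proves the first assertion.

An excursion thus starts at the busy vertex and can enter only finished vertices before coming back. It does come back, by (c), since there are finitely many finished vertices. Their edges are all spent. ∎

The ant may return through a different spent edge. This does not matter, because the busy vertex has only one unspent edge and simply goes on ticking it. The proof of (Compute) is complete.

### 5.3 The highway

Suppose that the SW row is dead. We use the compass of the SE side. Let $u_0$ be the last vertex of its current layer, and let $u_1,u_2,\dots$ be the successive vertices east of $u_0$. Let $v_j$ be the south neighbour of $u_j$.

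```
 u0 — u1 — u2 — ...
 |    |    |
 v0 — v1 — v2 — ...
```

Thus $v_0$ and $v_1$ are $y_1$ and $z_1$ of the SW side. Let $\delta_0$ be the value of $v_0$, and put $\delta_{j+1}=P+f-\delta_j$. Then $\delta_j-O$ alternates between a number $\approx2U$ and a number $\approx18U$. So $F(\delta_j)=f$ for all $j$.

**The start.** The turn proceeds as in Section 5.1 until $u_0$ ends its second run. The dead row is not the seed row, so the edges of $u_0$ have their natural colours.

During that run, only the W edge of $u_0$ can produce an echo, because its other edges have waiting ends. Both ends of the W edge tick it at least $P+1$ times, so its first echo letter is read. The ant can only return by the second one, and so this edge has no $R$ left.

It follows that $u_0$ has made $P$ whole spins, and that nothing enters it again before $v_0$ reads an echo letter on $u_0v_0$. By Lemma 4, the following holds for $j=0$.

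> **State $j$.** The ant has just left $u_j$ by the gate of its E edge. The vertex $u_j$ has ticked this edge $P+1$ times and its S edge $P+2$ times, and $u_{j+1}$ has made $B$ spins. The vertex $v_j$ has had its first run. The edge $v_jv_{j+1}$ has age $\delta_j$, and $v_{j+1}$ has made $f$ spins.

**The cycle.** From State $j$, the ant does the following.

1. At $u_{j+1}$, the S edge has age $B+f$, while the E and N edges have age $B$. After $P-B-f$ spins, the ant reads the gate of the S edge. The edge $u_ju_{j+1}$ now has colour $(P+1)+(P-f)$, so its next letter is the first echo letter.

2. The vertex $v_{j+1}$ runs until it reads the gate of its W edge, with value $P-\delta_j+f=\delta_{j+1}$. It gives $f$ spins to each of its E and S neighbours.

3. The vertex $v_j$ runs, ticking in the order N, W, S, E. Its $(P-f)$-th tick of the N edge, counted over its whole history, finds colour $2P+1-f$ and sends the ant to $u_j$. This happens before the gate of its S edge. That gate needs $P$ whole spins if $j\ge1$, and $P-b_2+D_1\ge P-f$ whole spins if $j=0$.

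4. The ant enters $u_j$ from the south, ticks the E edge, reads the first echo letter, and moves to $u_{j+1}$.

5. At $u_{j+1}$, the E and N edges have age $P-f$. The ant makes $f$ spins, ticks S, and reads the gate of the E edge. The W edge has received $f$ ticks, which is one too few to read its second echo letter. This is State $j+1$.

No other event interferes.

- The edges $v_jv_{j+1}$ never exceed colour $2(P-f)+2$, so they produce no echo.
- Until step 3, the edge $u_jv_j$ has colour at most $P+O+3B$.
- For $j=0$, an echo on the W edge of $v_0$ can occur in step 3. It returns through that same edge by the argument of Lemma 6, since it cannot enter $u_0$. Calls into the SW front also return, as in Section 5.1.
- Each vertex adjacent to the ladder and beyond the current layers makes at most $2B$ spins. Its edges to other such vertices open no call. The same holds for the edge from the north neighbour of $u_1$ to the adjacent vertex of value $\lambda_1$.

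After the first few cycles, the ticks made in cycle $j$ depend only on the parity of $j$, up to translation. So the ant is on a highway, which advances by two edges of $\mathbb G$ every two cycles. This proves (Halt), and with it Lemma 5. ∎

## A Turing universality of one-way automata

*Proof of Proposition 3.* Modify $\mathcal M$ so that it first sweeps its input, and therefore runs for at least $\ell$ steps. Let $\Gamma$ consist of the tape symbols and the pairs (state, symbol). One step of $\mathcal M$ is given by a local map $\phi:\Gamma^3\to\Gamma$ with $\phi(\square,\square,\square)=\square$.

Take the alphabet $\Gamma\cup\Gamma^2\cup\{0\}$, with $(\square,\square)$ identified with $\square$. For $a,b,c\in\Gamma$, put

$$g(a,b)=(a,b),\qquad g\big((a,b),(b,c)\big)=\phi(a,b,c).$$

Replace the last value by $0$ whenever it carries a halting state, and let all other values of $g$ be $\square$. The two formulas overlap only on two blanks, where they agree.

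Let $\pi$ be the initial tape, with one blank added at each end. Two steps of $g$ perform one step of $\mathcal M$ and shift the tape one cell to the right. Cell $1$ stays blank, and after $t$ steps of $g$ only the first $\ell+t$ cells can be non-blank. The claims follow. ∎

## B Proof of Theorem 1 from the key lemma

Take the rule word and the seed of Section 3. The word depends only on $\mathcal M$. The seed has $O_{\mathcal M}(\ell)$ non-zero cells, and it is computed by running the automaton for $O(\ell)$ steps.

Suppose that $\mathcal M$ does not halt on $x$. Then all rows are live, and (Compute) applies forever. Every vertex outside a finite set ticks its four edges, so the ant visits all but finitely many cells.

Suppose that $\mathcal M$ halts after $t$ steps. By Proposition 3, the first dead row lies in a layer of index $O(t+\ell)$. The ant reaches the corresponding turn by (Compute), and then enters a highway by (Halt). Until then it has visited $O((t+\ell)^2)$ cells, each fewer than $5P$ times. ∎
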